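\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sim}{Sim}
\DeclareMathOperator{\dep}{depth}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\cdim}{cdim}
\DeclareMathOperator{\IMG}{IMG}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dfc}{def}

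\title{Local Similarities, Conformal Dimension,\\ and the Haagerup Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hughes proved the Haagerup property for groups determined by a finite similarity structure on a compact ultrametric space. We replace finiteness by a summability condition, and show that the new condition is necessary as well as sufficient for the R\"over--Nekrashevych group $V_d(G)$ of a contracting self-similar group $G$. Precisely, $V_d(G)$ has the Haagerup property if and only if $G$ has it and the asymptotic $2$-modulus of $G$ is at most $1$. Both conditions hold when the limit space of $G$ has conformal dimension less than $2$. Thus R\"over's group, which has no zipper action, has the Haagerup property, while $V_8(\bz^3)$ does not.
\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
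\section{Introduction}

The starting point of this paper is a theorem of Hughes \cite{Hug}, which extends Farley's theorem \cite{Far} on Thompson's group $V$: a group of local similarities of a compact ultrametric space has the Haagerup property if it is locally determined by a \emph{finite} similarity structure. We extend this theorem to a class of infinite similarity structures. For the structures that come from contracting self-similar groups, we determine exactly when the conclusion holds.

Recall that a countable group has the \emph{Haagerup property} if it acts metrically properly by affine isometries on a Hilbert space. Equivalently, it carries a proper function of conditionally negative type. Equivalently again, the constant function $1$ is a pointwise limit of normalized positive definite functions that vanish at infinity \cite[Theorem 2.1.1]{CCJJV}.

We call a similarity structure \emph{nearly summable} if for each $\lambda\in(0,1)$ it carries a proper function $\psi$ of negative type such that
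\[
\sum_{C\subseteq B}\lambda^{\dep(C)}\,\psi(h|C)<\infty
\]
for every similarity $h\colon B\to B'$ of the structure. The sum is over the balls $C$ in $B$; see Section~\ref{sec:structures} for details. A finite structure is nearly summable, with $\psi=0$, so our first result contains the theorem of Hughes.

\begin{theorem}\label{thm:general}
Every group locally determined by a nearly summable similarity structure on a compact ultrametric space has the Haagerup property.
\end{theorem}

The basic groups with infinite similarity structures are the R\"over--Nekrashevych groups $V_d(G)$, where $G$ is a self-similar group over a $d$-letter alphabet \cite{Rov,NekJOT}. The theorem of Hughes covers finite $G$. When $G$ is contracting, Nekrashevych \cite{NekCD} attaches to it the \emph{asymptotic $2$-modulus} $\theta_2(G)$, an exponential growth rate read off from the Schreier graphs of $G$ (Definition~\ref{def:modulus}). Our main result is a characterization in terms of this number.

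\begin{theorem}\label{thm:main}
For a contracting self-similar group $G$ the following are equivalent.
\begin{enumerate}
\item $V_d(G)$ has the Haagerup property.
\item $G$ has the Haagerup property and $\theta_2(G)\le1$.
\item $V_d(G)$ is locally determined by a nearly summable similarity structure.
\end{enumerate}
If $\theta_2(G)<1$, then all three statements hold.
\end{theorem}

Write $\cdim(G)$ for the Ahlfors-regular conformal dimension of the limit space of $G$.

\begin{corollary}\label{cor:cdim}
Let $G$ be a contracting self-similar group. If $\cdim(G)<2$, then $V_d(G)$ has the Haagerup property. If $\cdim(G)=2$, then $V_d(G)$ has the Haagerup property if and only if $G$ does.
\end{corollary}

Section~\ref{sec:examples} contains examples. The Haagerup property holds for R\"over's group, and for $V_d(\IMG(f))$ whenever $f$ is a post-critically finite rational function whose Julia set is not the whole sphere. For the self-similar action of $\bz^n$ given by an expanding matrix, $V_d(\bz^n)$ has the Haagerup property exactly when $n=1$, or $n=2$ and the two eigenvalues have the same modulus. So the number $2$ in Corollary~\ref{cor:cdim} cannot be raised, and the theorem of Hughes fails if finite similarity groups are replaced by abelian ones.

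Hughes obtains his theorem from a \emph{zipper action}, that is, a proper commensurating action. The underlying cocycle exists for infinite structures too, and has been used by Bashwinger and DeBonis \cite{BD}, but it is then no longer proper. In fact no zipper action can prove Theorem~\ref{thm:main}, because Matte Bon, Nekrashevych and Zheng \cite{MNZ2} have shown that the Grigorchuk group has none. The same authors proved that a finitely generated contracting group $G$ with $\cdim(G)<2$ is amenable \cite{MNZ1}. That theorem, which concerns $G$ rather than $V_d(G)$, is the closest precedent for the threshold found here; our proofs do not use it. Another recent rigidity result for Thompson-like groups is property (T) for the Brin--Thompson groups $nV$ with $n$ large, due to Sauer and Schesler \cite{SS}.

Theorem~\ref{thm:general} is proved in Section~\ref{sec:zipper} by marking the zipper of Hughes at random. The positive definite functions so obtained are close in spirit to those of Brothier and Jones \cite{BJ} and Brothier \cite{Bro}. Section~\ref{sec:construction} verifies near summability when $\theta_2\le 1$. It uses functions of finite energy on a hyperbolic graph, in the tradition of Bourdon and Pajot \cite{BP} and Bourdon and Kleiner \cite{BK}; see also \cite{NekCD}. The necessity of $\theta_2\le1$ occupies Sections~\ref{sec:harmonic}--\ref{sec:converse}. It combines an estimate for harmonic maps with an approximate de Finetti theorem for almost invariant states of $V_d(G)$. The model for the latter is St{\o}rmer's theorem \cite{Sto}, and errors are controlled by iterated majority votes, an idea that goes back to von Neumann \cite{vN}.

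Two questions are left open. We do not know whether $\theta_2(G)=1$ already forces $G$ to have the Haagerup property. Nor do we know whether the condition $\theta_2(G)\le1$ is equivalent to the condition $\cdim(G)\le2$, which implies it. The two can differ only if the asymptotic $p$-modulus equals $1$ on a whole interval $2\le p<\cdim(G)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Similarity structures and self-similar groups}\label{sec:structures}

This section fixes terminology. Let $X$ be a compact ultrametric space. A \emph{ball} is a closed ball of positive radius, regarded as a subset of $X$. Two balls are nested or disjoint. The \emph{depth} of a ball is the finite number of balls that properly contain it. A ball with more than one point is the disjoint union of its finitely many maximal proper sub-balls, called its \emph{children}. Hence there are finitely many balls of each depth.

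\begin{definition}
A \emph{similarity structure} $\Sim$ assigns to each pair of balls a set $\Sim(B,B')$ of surjective similarities $B\to B'$. These sets must contain the identities and be closed under inverses, compositions and restrictions to sub-balls. The structure is \emph{finite} if every $\Sim(B,B')$ is finite.

A ball $B$ is a \emph{region} for a homeomorphism $\gamma$ of $X$ if $\gamma(B)$ is a ball and $\gamma|B\in\Sim(B,\gamma(B))$. The homeomorphisms whose regions cover $X$ form a group $\Gamma(\Sim)$. Its subgroups are said to be \emph{locally determined} by $\Sim$.
\end{definition}

For $\gamma\in\Gamma(\Sim)$ the maximal regions form a finite partition of $X$. The balls that are not regions are those that properly contain a maximal region. We write $N(\gamma)$ for their number, which is finite.

The following construction is from \cite[Section 6]{Hug} and does not need $\Sim$ to be finite. Consider pairs $(f,B)$, where $B$ is a ball and $f\colon B\to X$ is an injection that restricts to a member of $\Sim$ near each point. Identify $(f,B)$ with $(fh,B')$ for $h\in\Sim(B',B)$, and let $\cE$ be the set of classes $[f,B]$. The group $\Gamma(\Sim)$ acts on $\cE$ by post-composition. Let $e_B$ be the class of the inclusion of $B$. The \emph{zipper} is the set $Z$ of all $e_B$. By definition, $\gamma e_B\in Z$ if and only if $B$ is a region for $\gamma$, and then $\gamma e_B=e_{\gamma(B)}$. Therefore
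\begin{equation}\label{eq:zipper}
|Z\,\triangle\,\gamma^{-1}Z|=N(\gamma)+N(\gamma^{-1}).
\end{equation}
We order $\cE$ by declaring $[f|C,C]\le[f,B]$ for balls $C\subseteq B$. This order is invariant, and on $Z$ it is inclusion of balls.

\begin{definition}\label{def:summable}
Let $\psi$ be a nonnegative function on the union of the sets $\Sim(B,B')$. It is \emph{of negative type} if, for each ball $B$, the kernel $\psi(h_2^{-1}h_1)$ on the members of $\Sim$ with image $B$ is symmetric, zero on the diagonal, and conditionally negative definite. It is \emph{proper} if each set $\{h\in\Sim(B,B')\mid\psi(h)\le R\}$ is finite.

The structure is \emph{nearly summable} if for every $\lambda\in(0,1)$ there is a proper $\psi$ of negative type with
\[
\sum_{C\subseteq B}\lambda^{\dep(C)}\psi(h|C)<\infty\qquad\text{for all $B,B'$ and all $h\in\Sim(B,B')$.}
\]
\end{definition}

In a nearly summable structure the sets $\Sim(B,B')$ are countable, and hence so are $\Gamma(\Sim)$ and $\cE$.

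We turn to self-similar groups, for which the reference is \cite{NekBook}. Let $A$ be an alphabet with $d\ge2$ letters, $A^*$ the tree of finite words, and $A^\omega$ the space of infinite words. The balls of $A^\omega$ are the sets $uA^\omega$, and $uA^\omega$ has depth $|u|$. A group $G$ of automorphisms of $A^*$ is \emph{self-similar} if for all $g\in G$ and $u\in A^*$ the \emph{section} $g|_u$, defined by $g(uz)=g(u)g|_u(z)$, lies in $G$. Then the maps
\[
uA^\omega\to wA^\omega,\qquad uz\mapsto wg(z)\qquad(g\in G)
\]
form a similarity structure $\Sim_G$, and $V_d(G)=\Gamma(\Sim_G)$. This group contains $G$ and the Higman--Thompson group $V_d=V_d(\{1\})$.

The group $G$ is \emph{contracting} if there is a finite set that contains all sufficiently deep sections of each element of $G$. The smallest such set is the \emph{nucleus}, which we always denote by $S$. It contains $1$ and is closed under inverses and sections. The subgroup $\langle S\rangle$ is self-similar, and
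\[
G\le V_d(G)=V_d(\langle S\rangle).
\]
The number $\theta_2(G)$ will depend only on $S$, and the Haagerup property passes to subgroups. So Theorem~\ref{thm:main} for $G$ follows from the theorem for $\langle S\rangle$. \emph{From now on, a contracting group is assumed to be generated by its nucleus.}

Elements of $A^*\times G$ are written $u\cdot g$, and $u\cdot1$ is abbreviated to $u$. We call $|u|$ the \emph{level} and $g$ the \emph{$G$-coordinate} of $u\cdot g$. There are commuting left and right actions of $G$, given by
\[
g'\cdot(u\cdot g)=g'(u)\cdot(g'|_u\,g),\qquad (u\cdot g)\cdot g'=u\cdot gg'.
\]

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Modulus and capacity}\label{sec:modulus}

In this section we recall the asymptotic modulus of a contracting group $G$ and express it through capacities, which is the form used later.

\begin{definition}[\cite{NekCD}]\label{def:modulus}
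Consider the graph on $A^n$ that has, for each $u\in A^n$ and $s\in S$, an arrow $(u,s)$ from $u$ to $s(u)$ labeled $s|_u$. A directed path is \emph{essential} if the product of its labels is not in $S$. A nonnegative function $\rho$ on the arrows is \emph{admissible} if its sum along every essential path is at least $1$. For $p\ge1$, let $M_p(n)$ be the infimum of $\sum\rho^p$ over admissible $\rho$, and put
\[
\theta_p(G)=\lim_{n\to\infty}M_p(n)^{1/np}.
\]
\end{definition}

The limit exists by \cite{NekCD}. The next result, a version of a theorem of Carrasco Piaggio \cite{CP}, is needed only for Corollary~\ref{cor:cdim} and its applications.

\begin{theorem}[{Nekrashevych \cite[Theorem 1.3]{NekCD}}]\label{thm:nek}
$\cdim(G)=\inf\{p\mid\theta_p(G)<1\}$.
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:cdim} from Theorem~\ref{thm:main}]
An admissible function may be truncated at $1$, so $M_p(n)$ is nonincreasing in $p$. Hence $\cdim(G)<2$ gives $\theta_2<1$. If $\cdim(G)=2$, then $\theta_p<1$ for all $p>2$. H\"older's inequality gives $M_2(n)\le(|S|d^n)^{1-2/p}M_p(n)^{2/p}$, so $\theta_2\le d^{1/2-1/p}$. Letting $p\to2$ gives $\theta_2\le1$.
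\end{proof}

For a finite set $P$ with $1\in P\subseteq G$, define
\[
\Capa_n(P)=\min_h\ \sum_{s\in S}\ \sum_{z\in A^n\times G}|h(s\cdot z)-h(z)|^2,
\]
where $h\colon A^n\times G\to[0,1]$ equals $1$ on $A^n\times\{1\}$ and vanishes off $A^n\times P$.

\begin{lemma}\label{lem:cap}
We have $\Capa_n(S)\le4|S|^2M_2(n)$. For every $P$ there is $j$ such that $M_2(n+j)\le d^j\Capa_n(P)$ for all $n$. In particular, $\Capa_n(P)^{1/n}\to\theta_2(G)^2$ whenever $P\supseteq S$.
\end{lemma}

\begin{proof}
Let $\rho$ be admissible. Join $z=u\cdot g$ to $s\cdot z$ by an edge of length $\rho(u,s)+\rho(s(u),s^{-1})$, and put $h(z)=\max\{0,1-\operatorname{dist}(z,A^n\times\{1\})\}$. A path from $A^n\times\{1\}$ to a point with $G$-coordinate outside $S$ projects to an essential path. So $h$ vanishes off $A^n\times S$. The difference $|h(s\cdot z)-h(z)|$ is at most the length of the edge, and is zero unless $g\in S^2$. This proves the first inequality.

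Next choose $j$ so that all sections of elements of $P$ at words of length $j$ lie in $S$, and let $h$ realize $\Capa_n(P)$. For $u\in A^n$ and $w\in A^j$ put
\[
\rho(uw,s)=\max_{g\in G}|h(s\cdot u\cdot g)-h(u\cdot g)|.
\]
Suppose that $s_1,\dots,s_l$ define an essential path from $uw$, and let $g=s_l\cdots s_1$. Then $g|_{uw}\notin S$, so $g|_u\notin P$. Thus $h(u)=1$ and $h(g\cdot u)=0$, and $\rho$ sums to at least $1$ along the path. Finally, $\sum\rho^2\le d^j\Capa_n(P)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples}\label{sec:examples}

Before proving the theorems we apply them.

\begin{example}[\textbf{Finite similarity structures}]
The function $\psi=0$ is proper exactly when the structure is finite. So Theorem~\ref{thm:general} covers all the groups of \cite{Hug}, on arbitrary compact ultrametric spaces.
\end{example}

\begin{example}[\textbf{R\"over's group}]
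The first Grigorchuk group $G$ is contracting with $\cdim(G)=1$; see \cite{MNZ1}. By Corollary~\ref{cor:cdim}, R\"over's finitely presented simple group $V_2(G)$ \cite{Rov} has the Haagerup property. Zipper actions restrict to subgroups, and $G$ has none \cite{MNZ2}. Hence R\"over's group does not embed in any group covered by the theorem of Hughes.
\end{example}

\begin{example}[\textbf{Rational functions}]
Let $f$ be a post-critically finite rational function of degree $d\ge2$. Its iterated monodromy group $\IMG(f)$ is contracting, and its limit space is the Julia set. The conformal dimension is at most $2$, and is less than $2$ unless the Julia set is the whole sphere \cite[Section 6]{MNZ1}. Thus $V_d(\IMG(f))$ has the Haagerup property if the Julia set is not the sphere. In the remaining case it has the property if and only if $\IMG(f)$ does.
\end{example}

\begin{example}[\textbf{Free abelian groups}]
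Let $L$ be an integer $n\times n$ matrix whose eigenvalues all have modulus greater than $1$, and let $\mu$ be the least of these moduli. Let $A$ be a set of representatives for $\bz^n/L\bz^n$, so that $d=|\det L|$. The rule $g+x=g(x)+L(g|_x)$ defines a faithful contracting action of $\bz^n$ \cite[Chapter 6]{NekBook}. Each $g$ is a section of $L^kg$ at level $k$. Since the deep sections of the standard generators lie in $S$, it follows that $S$ generates $\bz^n$. We claim that
\[
\theta_2(\bz^n)=\sqrt d/\mu .
\]

Identify $A^k\times\bz^n$ with $\bz^n$ by
\[
x_1\dots x_k\cdot g\mapsto x_1+Lx_2+\dots+L^{k-1}x_k+L^kg.
\]
The left action becomes translation. Let $D_k$ be the image of $A^k$. The sets $L^{-k}D_k$ lie in one bounded set. Choose a compactly supported Lipschitz function $b\colon\br^n\to[0,1]$ equal to $1$ on that set. The functions $h(z)=b(L^{-k}z)$ show that $\Capa_k(P)\le Cd^k\|L^{-k}\|^2$ for a fixed $P\supseteq S$.

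For the lower bound, choose $R$ so that $|L^{-k}w|\ge R$ makes $D_k+w$ disjoint from $D_k+L^kS$, for every $k$. Some multiple $w$ of a standard basis vector satisfies $|L^{-k}w|\ge R$ and $|w|\le C/\|L^{-k}\|$. If $h$ realizes $\Capa_k(S)$, the triangle inequality in $\ell^2(\bz^n)$ gives
\[
d^k\le\sum_z|h(z+w)-h(z)|^2\le C'|w|^2\Capa_k(S).
\]
The claim follows from Lemma~\ref{lem:cap}, since $\|L^{-k}\|^{1/k}\to1/\mu$.

Now $d$ is the product of the moduli of the eigenvalues. By Theorem~\ref{thm:main}, $V_d(\bz^n)$ has the Haagerup property if and only if $n=1$, or $n=2$ and both eigenvalues have modulus $\mu$. For $L=2I$, the group $V_4(\bz^2)$ has the property and $V_8(\bz^3)$ does not.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Marked zippers}\label{sec:zipper}

This section proves Theorem~\ref{thm:general}. Let $\Sim$ be nearly summable. It is enough to treat $\Gamma=\Gamma(\Sim)$.

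Fix $p\in(0,1)$ and $t>0$, and let $\psi$ be as in Definition~\ref{def:summable} for $\lambda=1-p$. Mark each element of $\cE$ independently with probability $p$. Call a ball $C$ marked if $e_C$ is marked. For $\gamma\in\Gamma$, let $\Omega_\gamma$ be the event that $Z\,\triangle\,\gamma^{-1}Z$ contains no mark. On this event every marked ball is a region for $\gamma$. Define
\[
\varphi(\gamma)=\Ex\Bigl[1_{\Omega_\gamma}\exp\Bigl(-t\sum_C\psi(\gamma|C)\Bigr)\Bigr],
\]
where $C$ runs over the maximal marked balls. Clearly $\varphi(1)=1$.

\begin{lemma}
The function $\varphi$ is positive definite.
\end{lemma}

\begin{proof}
Let $e\in\gamma_1Z\cap\gamma_2Z$, say $e=\gamma_1e_{C_1}=\gamma_2e_{C_2}$. Then $\gamma_2^{-1}\gamma_1|C_1\in\Sim(C_1,C_2)$, and we put $\psi_e(\gamma_1,\gamma_2)=\psi(\gamma_2^{-1}\gamma_1|C_1)$. Since $\psi$ is of negative type, $\psi_e$ is a conditionally negative definite kernel on $\{\gamma\mid e\in\gamma Z\}$.

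Fix the marks. Call $\gamma_1$ and $\gamma_2$ equivalent if $\gamma_1Z$ and $\gamma_2Z$ contain the same set $W$ of marks. In that case put
\[
K(\gamma_1,\gamma_2)=\prod_{e\text{ maximal in }W}\exp(-t\psi_e(\gamma_1,\gamma_2)),
\]
and otherwise put $K(\gamma_1,\gamma_2)=0$. By Schoenberg's theorem, $K$ is positive definite on each equivalence class, and hence on $\Gamma$. The law of the marks and the order on $\cE$ are $\Gamma$-invariant. Therefore $\Ex K(\gamma_1,\gamma_2)=\Ex K(1,\gamma_1^{-1}\gamma_2)=\varphi(\gamma_2^{-1}\gamma_1)$.
\end{proof}

\begin{lemma}
The function $\varphi$ vanishes at infinity.
\end{lemma}

\begin{proof}
Suppose that $\varphi(\gamma_n)\ge c>0$ for distinct elements $\gamma_n$. By \eqref{eq:zipper},
\[
\varphi(\gamma)\le(1-p)^{N(\gamma)+N(\gamma^{-1})}.
\]
So the maximal regions of $\gamma_n$ and of $\gamma_n^{-1}$ have bounded depth. Passing to a subsequence, we may assume that the maximal regions of $\gamma_n$ and their images do not depend on $n$. We may also assume that the restrictions $\gamma_n|B_0$ are distinct, for one maximal region $B_0$.

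Then $B_0$ has more than one point. A similarity permutes children and is determined by its restrictions to them. So, along a further subsequence, the restrictions to some child $B_1$ of $B_0$ are distinct and have a common image. Continue in this way and diagonalize. We obtain balls $B_0\supset B_1\supset\cdots$, each a child of the one before, such that $\psi(\gamma_n|B_j)\to\infty$ for every $j$.

Almost surely some $B_j$ is marked. Let $C$ be the maximal marked ball containing it. If $C$ properly contains $B_0$, then $C$ is not a region for any $\gamma_n$, and every $\Omega_{\gamma_n}$ fails. Otherwise $C$ is one of the $B_j$, and $\psi(\gamma_n|C)\to\infty$. By dominated convergence $\varphi(\gamma_n)\to0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
A ball $C$ is a maximal marked ball with probability $p\lambda^{\dep(C)}$. Hence
\[
0\le1-\varphi(\gamma)\le p\bigl(N(\gamma)+N(\gamma^{-1})\bigr)+tp\sum_{C\text{ a region for }\gamma}\lambda^{\dep(C)}\psi(\gamma|C).
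\]
The sum is finite because $\gamma$ has finitely many maximal regions. Given a finite subset of $\Gamma$, first choose $p$ small, then choose $\psi$, and then choose $t$ small. This makes $\varphi$ as close to $1$ on the subset as we wish. The two lemmas complete the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The main construction}\label{sec:construction}

In this section $G$ is contracting, and we prove the sufficiency statements in Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:GHaagerup}
If $\theta_2(G)<1$, then $G$ has the Haagerup property.
\end{lemma}

\begin{proof}
Let $h_n$ realize $\Capa_n(S)$, and put
\[
\psi_n(g)=\sum_{z\in A^n\times G}|h_n(g\cdot z)-h_n(z)|^2.
\]
This function is of conditionally negative type. By Lemma~\ref{lem:cap}, $\sum_n\psi_n$ is finite on $S$, and hence on $G$. An element of $G$ is determined by its action on $A^n$ and its sections at that level. So all but finitely many $g$ have a section $g|_u\notin S$ with $u\in A^n$, and for these $g$ we have $\psi_n(g)\ge1$. Therefore $\sum_n\psi_n$ is proper.
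\end{proof}

Let $G$ act by affine isometries on a real Hilbert space $\cH$. For $o\in\cH$ write $Q(o)=\sum_{s\in S}\|so-o\|^2$. The \emph{induced action} on $\cH^{A^n}$ is given by
\[
(g\xi)(g(u))=g|_u\,\xi(u).
\]
Induction is transitive: $(\cH^{A^m})^{A^n}=\cH^{A^{n+m}}$, where $\xi(u)(w)$ corresponds to $\xi(uw)$.

\begin{lemma}\label{lem:subdivide}
For every $o\in\cH$ and $n\ge1$ there is $o'\in\cH^{A^n}$ with
\[
Q(o')\le16|S|^2\Capa_n(S)\,Q(o),\qquad \|o'(u)-o\|^2\le Q(o)\quad(u\in A^n).
\]
\end{lemma}

\begin{proof}
Let $h$ realize $\Capa_n(S)$. For $z\in A^n\times G$ put
\[
q(z)=\frac{h(z)}{\sum_g h(z\cdot g)},\qquad o'(z)=\sum_g q(z\cdot g)\,go.
\]
The denominator is at least $1$, and $o'(z\cdot g)=g^{-1}o'(z)$. For $u\in A^n$ the point $o'(u)$ lies in the convex hull of $So$, which gives the second inequality.

For the first, note that $\|s|_uo'(u)-o'(s(u))\|=\|o'(u)-o'(s\cdot u)\|$. Only elements $g\in S^2$ occur in the two barycenters on the right, and they satisfy $\|go-o\|\le2Q(o)^{1/2}$. Moreover,
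\begin{align*}
\sum_g|q(s\cdot u\cdot g)-q(u\cdot g)|&\le2\sum_g|h(s\cdot u\cdot g)-h(u\cdot g)|\\
&\le2|S|\Bigl(\sum_g|h(s\cdot u\cdot g)-h(u\cdot g)|^2\Bigr)^{1/2}.
\end{align*}
Multiply these bounds, square, and sum over $s$ and $u$.
\end{proof}

\begin{proposition}\label{prop:sufficient}
If $G$ has the Haagerup property and $\theta_2(G)\le1$, then $\Sim_G$ is nearly summable.
\end{proposition}

\begin{proof}
Fix $\lambda\in(0,1)$, a proper affine isometric action of $G$ on $\cH$, and a point $F_0\in\cH$. By Lemma~\ref{lem:cap} we can choose $n$ so that $b=16|S|^2\Capa_n(S)$ satisfies $b\lambda^n<1$. Define $F_{j+1}=F_j'\in\cH^{A^{(j+1)n}}$ by applying Lemma~\ref{lem:subdivide} to the action on $\cH^{A^{jn}}$. Then $Q(F_j)\le b^jQ(F_0)$.

Define $F\colon A^*\to\cH$ by $F(uw)=F_j(w)$ when $|w|=jn$ and $|u|<n$. Put
\[
E_i=\sum_{v\in A^i}\Bigl(\sum_{s\in S}\|s|_vF(v)-F(s(v))\|^2+\sum_{x\in A}\|F(xv)-F(v)\|^2\Bigr).
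\]
Let $jn\le i<(j+1)n$. The first part of $E_i$ is at most $|S|d^nQ(F_j)$, because $S$ is closed under sections. The second part vanishes unless $i+1=(j+1)n$, and is then at most $d^nQ(F_j)$. Hence $\sum_i\lambda^iE_i<\infty$.

For the similarity $h\colon uz\mapsto wg(z)$ define $\psi(h)=\|gF(u)-F(w)\|^2$. This function is proper. If $h_i\colon u_iz\mapsto wg_i(z)$ for $i=1,2$, then $\psi(h_2^{-1}h_1)=\|g_1F(u_1)-g_2F(u_2)\|^2$, so $\psi$ is of negative type. The restriction of $h$ to $uvA^\omega$ has
\begin{multline*}
\psi(h|uvA^\omega)^{1/2}\le\|F(uv)-F(v)\|+\|g|_vF(v)-F(g(v))\|\\+\|F(g(v))-F(wg(v))\|.
\end{multline*}
Add the letters of $u$ and of $w$ one at a time, and write $g$ as a word in $S$. This shows that the sum over $v\in A^i$ of the square of each term is at most a constant times $E_i+\dots+E_{i+|u|+|w|}$. So $\sum_v\lambda^{|uv|}\psi(h|uvA^\omega)<\infty$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
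\section{Harmonic extensions}\label{sec:harmonic}

The rest of the paper shows that the Haagerup property for $V_d(G)$ forces $\theta_2(G)\le1$. This section concerns $G$ alone. We attach energies $J_k(f)$ to a positive definite function $f$. We then show that $J_{k+1}(f)$ is controlled by $J_k(f)$ when $f(g)$ is close to $\prod_xf(g|_x)$.

Choose $n_0\ge1$ so that all sections of elements of $S^3$ at words of length $n_0$ lie in $S$. Put $\lambda_0=2^{-1/(3n_0)}$ and fix $\lambda\in[\lambda_0,1)$.

Let $\Sigma_k$ be the network with vertex set $A^{\le k}\times G$ and the following symmetric conductances. Two vertices $z,z'$ of level $j$ are joined \emph{horizontally} with conductance
\[
c(z,z')=\lambda^j\,|\{s\in S\mid s\cdot z=z'\}|.
\]
For $x\in A$, the vertices $u\cdot g$ and $xu\cdot g$ are joined \emph{vertically} with conductance $\lambda^{|u|+1}$. The right action of $G$ is free and preserves $c$. The quotient is a weighted truncation of the self-similarity complex of \cite{NekBook}. Write $o=\emptyset\cdot1$ and $c(o)=\sum_zc(o,z)$. We have $c(o)\le K:=|S|+d$.

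Let $(\xi_i)$ be the random walk on $\Sigma_k$, with transition probabilities proportional to $c$. Its projection to $A^{\le k}$ is a finite irreducible chain, so it almost surely reaches level $0$. Let $T$ be the first time $i\ge1$ at which it is at level $0$, and define a measure on $G$ by
\[
\mu_k(g)=c(o)\,\Prob_o(\xi_T=\emptyset\cdot g).
\]
Its total mass is at most $K$, and $\mu_0$ is counting measure on $S$.

Given an orthogonal representation of $G$ on $\cH$, call $F\colon\Sigma_k\to\cH$ \emph{equivariant} if $F(z\cdot g)=g^{-1}F(z)$. Its \emph{energy} is
\[
\cD_k(F)=\frac12\sum_{u\in A^{\le k}}\sum_z c(u,z)\|F(u)-F(z)\|^2.
\]
The \emph{harmonic extension} of $v\in\cH$ is the equivariant map $F(z)=\Ex_z[g^{-1}v]$, where $\emptyset\cdot g$ is the first vertex of level $0$ visited by the walk, time $0$ included. It satisfies $F(o)=v$ and is harmonic off level $0$.

\begin{lemma}\label{lem:dirichlet}
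The harmonic extension of $v$ has the least energy among equivariant maps with $F(o)=v$. This energy equals $\sum_g\mu_k(g)(\|v\|^2-\langle gv,v\rangle)$.
\end{lemma}

\begin{proof}
By the symmetry and invariance of $c$, the bilinear form associated with $\cD_k$ is
\[
\cD_k(F,F')=\sum_{u\in A^{\le k}}\Bigl\langle\sum_zc(u,z)(F(u)-F(z)),\,F'(u)\Bigr\rangle .
\]
When $F$ is the harmonic extension, only $u=o$ contributes, and the form equals $\sum_g\mu_k(g)\langle v-g^{-1}v,F'(o)\rangle$. Take $F'=F$ for the value of the energy. Take $F'$ with $F'(o)=0$ for minimality.
\end{proof}

For the rest of this section, $f\colon G\to[0,1]$ is positive definite with $f(1)=1$. Write $f(g)=\langle gv,v\rangle$ for a unit vector $v$ in an orthogonal representation, and let $F$ be the harmonic extension of $v$ to $\Sigma_k$. Put
\[
J_k(f)=\cD_k(F)=\sum_g\mu_k(g)(1-f(g)).
\]

\begin{lemma}\label{lem:recursion}
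$\displaystyle J_{k+1}(f)\le J_0(f)+\lambda\sum_g\mu_k(g)\sum_{x\in A}(1-f(g|_x))$.
\end{lemma}

\begin{proof}
Let $\widehat F$ be the harmonic extension to $\Sigma_k$ of the constant vector $(v,\dots,v)$ in the induced representation on $\cH^A$. By Lemma~\ref{lem:dirichlet}, its energy is the double sum in the statement. Define an equivariant map on $\Sigma_{k+1}$ by $F'(o)=v$ and $F'(ux)=\widehat F(u)(x)$ for $u\in A^{\le k}$ and $x\in A$. The edges in level $0$ contribute $J_0(f)$ to its energy. Those between levels $0$ and $1$ contribute nothing, and the remaining edges contribute $\lambda\cD_k(\widehat F)$. Apply Lemma~\ref{lem:dirichlet} again.
\end{proof}

The next lemma is a discrete analogue of Gehring's oscillation estimate for monotone functions \cite{Geh}. This is where contraction enters the argument.

\begin{lemma}\label{lem:sup}
There is a constant $C_1$, depending only on $G$, such that $\|F(u)-v\|\le C_1J_k(f)^{1/2}$ for all $k$, all $f$ and all $u\in A^{\le k}$.
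\end{lemma}

\begin{proof}
We begin with a combinatorial observation. The \emph{ancestor} of $u\cdot g$ at a level $j\le|u|$ is $u'\cdot g$, where $u'$ consists of the last $j$ letters of $u$. Write $z\sim_jz'$ if both vertices have level at least $j$ and their ancestors at level $j$ differ by left multiplication by an element of $S$. Since $S$ is closed under sections, $\sim_{j+1}$ implies $\sim_j$. By the choice of $n_0$, three consecutive steps of $\sim_{j+n_0}$ give one step of $\sim_j$. As in Frink's metrization lemma \cite{Fri}, this has the following consequence.

\smallskip
$(*)$ \emph{Suppose that $z_0,\dots,z_l$ have level at least $jn_0$, that $z_{i-1}\sim_{j_in_0}z_i$ for all $i$, and that $\sum_i2^{-j_i}<2^{-j}$. Then $z_0\sim_{jn_0}z_l$.}
\smallskip

To see this, use induction on $l$; the case $l=0$ is trivial. For $l\ge1$, every $j_i$ is at least $j+1$. Remove one link so that each of the two remaining chains carries at most half of the sum. By induction, the ends of each of these chains are related by $\sim_{(j+1)n_0}$. So are the ends of the removed link, and $(*)$ follows.

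Now write $J=J_k(f)$, and suppose that $a=\|F(u)-v\|$ satisfies $a>6\sqrt J$. The function $\|F-v\|$ is bounded, and subharmonic off level $0$. Hence there is a path from $u$ to level $0$ on which $\|F-v\|\ge a$. Indeed, otherwise the walk from $u$ would enter $\{\|F-v\|<a\}$ no later than it reaches level $0$, contrary to optional stopping. Cut the path at its first vertex that has level $0$ or has $G$-coordinate outside $S$. All $G$-coordinates on the cut path lie in $S^2$.

For $s\in S$ we have $\|sv-v\|^2\le2J$. So $\|F(\emptyset\cdot g)-v\|\le2\sqrt{2J}<a/2$ for $g\in S^2$. Thus the cut path avoids level $0$, and its last vertex has $G$-coordinate outside $S$. Also, every vertex $w\cdot g$ on it satisfies $\|F(w\cdot g)-F(\emptyset\cdot g)\|\ge a/2$.

Call a vertex $y=xw\cdot g$ with $g\in S^2$ \emph{steep} if
\[
\|F(xw\cdot g)-F(w\cdot g)\|\ge\tfrac a2(1-\lambda_0)\lambda_0^{|y|},
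\]
where $|y|$ is its level. By the last paragraph, every vertex of the cut path has a steep ancestor, possibly itself. Since $\lambda\lambda_0^2\ge2^{-1/n_0}$, the vertical part of the energy gives
\begin{equation}\label{eq:steep}
\sum_{y\text{ steep}}2^{-|y|/n_0}\le\frac{4|S|^2J}{(1-\lambda_0)^2a^2}.
\end{equation}

Put $z_0=u$. Given $z_{i-1}$, choose a steep ancestor $y_i$ of it, and find the last vertex of the cut path that has $y_i$ as an ancestor. Let $z_i$ be the next vertex of the path, or this vertex itself if the path ends there. Stop when $z_i$ is the end of the path. The $y_i$ are distinct, and $z_{i-1}\sim_{|y_i|-1}z_i$. For $j_i=\lfloor(|y_i|-1)/n_0\rfloor$ we have $2^{-j_i}\le2\cdot2^{-|y_i|/n_0}$. If the right side of \eqref{eq:steep} were less than $1/2$, then $(*)$ with $j=0$ would put the $G$-coordinate of the last vertex in $S$. That is false, so $a^2\le8|S|^2J/(1-\lambda_0)^2$.
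\end{proof}

\begin{lemma}\label{lem:tail}
For every $t\in(0,1)$ there are $c_t,C_t>0$ such that, for all $k$ and all $f$ with $J_k(f)\le c_t$,
\[
\mu_k\{g\mid1-f(g)\ge t\}\le C_tJ_k(f)^{3/2}.
\]
\end{lemma}

\begin{proof}
Write $J=J_k(f)$ and $b=\sqrt{2t}/3$. By Lemma~\ref{lem:sup} and equivariance, $F$ changes by at most $(2C_1+2)\sqrt J$ along any edge. We take $c_t$ so small that this is at most $b$. Also $1-\|F(z)\|^2\le2C_1\sqrt J$ for every vertex $z$.

Start the walk at $o$ and put $M_i=F(\xi_{\min(i,T)})-v$. For $i\ge1$ this is a bounded martingale. If $\xi_T=\emptyset\cdot g$, then $\|M_\infty\|^2=2(1-f(g))$. Doob's inequality gives
\[
c(o)\,\Prob\bigl(\max_i\|M_i\|\ge b\bigr)\le2J/b^2.
\]
At the first $i$ with $\|M_i\|\ge b$ we have $\|M_i\|\le2b$. The conditional expectation of $\|M_\infty-M_i\|^2$ is then $1-\|F(\xi_i)\|^2\le2C_1\sqrt J$. By Chebyshev's inequality,
\[
c(o)\,\Prob(\|M_\infty\|\ge3b)\le4C_1J^{3/2}/b^4.
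\]
The left side is the quantity to be estimated.
\end{proof}

Define the \emph{defect} of $f$ at $g$ by
\[
\dfc_f(g)=\Bigl|f(g)-\prod_{x\in A}f(g|_x)\Bigr|.
\]

\begin{proposition}\label{prop:contraction}
There are $\beta<1$ and $r_0,C_2>0$, depending only on $G$ and $\lambda$, such that $J_k(f)\le r_0$ implies
\[
J_{k+1}(f)\le\beta J_k(f)+J_0(f)+C_2\sum_g\mu_k(g)\dfc_f(g).
\]
\end{proposition}

\begin{proof}
Choose $t\in(0,1/4)$ with $\lambda/(1-2t)<1$. For numbers $a_x\in[0,1]$ we have
\[
\Bigl(1+\sum_x(1-a_x)\Bigr)\prod_xa_x\le\prod_xa_x(2-a_x)\le1.
\]
Consequently, if $1-f(g)<t$ and $\dfc_f(g)<t$, then
\[
\sum_x(1-f(g|_x))\le\frac{1-f(g)+\dfc_f(g)}{1-2t}.
\]
For any other $g$, the left side is at most $d$, and so at most $d\cdot1_{\{1-f(g)\ge t\}}+d\,\dfc_f(g)/t$. Insert these bounds in Lemma~\ref{lem:recursion} and use Lemma~\ref{lem:tail}. This gives the inequality with $\beta=\lambda/(1-2t)+dC_t\sqrt{r_0}$, which is less than $1$ for small $r_0$.
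\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Almost invariant states}\label{sec:states}

In this section we use almost invariant states of $\Gamma=V_d(G)$ to produce positive definite functions on $G$ with small defect. We also arrange that the procedure can be repeated any number of times without accumulating errors.

A \emph{state} is a normalized positive definite function on $\Gamma$, identified with a state of the full $C^*$-algebra $\fA=C^*(\Gamma)$. Let $\one$ be the trivial state. Neighborhoods refer to the weak$^*$ topology. A basis at $\one$ consists of the sets
\begin{equation}\label{eq:nbhd}
\{\varphi\mid\varphi(\Delta)<\delta\},\qquad\Delta=\sum_{\gamma\in\Phi}(1-\gamma)^*(1-\gamma),
\end{equation}
with $\Phi\subseteq\Gamma$ finite and $\delta>0$. Distances between states are taken in the norm of $\fA^*$.

For a word $u$, let $\iota_u(\gamma)$ send $uz$ to $u\gamma(z)$ and fix the complement of $uA^\omega$. The homomorphism $\iota_u$ extends to a unital endomorphism of $\fA$, and $\iota_u\iota_{u'}=\iota_{uu'}$. If $u$ and $u'$ are incomparable, meaning that neither is a prefix of the other, then the images of $\iota_u$ and $\iota_{u'}$ commute. Fix distinct letters $x_0,x_1$ and put
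\[
w_i=x_0^ix_1,\qquad\iota_i=\iota_{w_i}\qquad(i\ge0).
\]
The words $w_i$ are pairwise incomparable.

A \emph{measurement} is a finite family $(e_\omega)$ of positive elements of $\fA$ with sum $1$. The indices $\omega$ are its \emph{outcomes}. The \emph{effect} of a set of outcomes is the sum of the corresponding $e_\omega$. An element $D$ with $0\le D\le1$ defines a \emph{test}, the measurement with two outcomes that \emph{fires} with effect $D$. To \emph{place} a measurement at $u$ is to apply $\iota_u$ to it. Measurements placed at pairwise incomparable words commute, so their products form a measurement, and a state $\varphi$ gives their outcomes a joint law. If $e$ is an effect placed at words incomparable with $u$, and $\varphi(e)>0$, then the \emph{conditional state at $u$} is
\[
a\mapsto\varphi(e\,\iota_u(a))/\varphi(e).
\]
The average of the conditional states over the outcomes of a measurement is $\varphi\iota_u$.

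Let $(u_1,\dots,u_q)$ and $(u_1',\dots,u_q')$ be two tuples of pairwise incomparable words, and suppose that in neither case do the balls cover $A^\omega$. This holds when each word begins with some $w_i$. The two complements can be cut into the same number of balls, since the possible numbers agree modulo $d-1$. So there is $\gamma\in V_d$ with $\gamma\iota_{u_i}(a)\gamma^{-1}=\iota_{u_i'}(a)$ for all $i$ and $a$. Moreover,
\[
\|\varphi(\gamma\,\cdot\,\gamma^{-1})-\varphi\|\le2(2-2\re\varphi(\gamma))^{1/2}.
\]
This gives the following \emph{exchange principle}.
\begin{quote}
Moving a contraction in the algebra generated by the $\iota_{u_i}(\fA)$ from the words $u_i$ to the words $u_i'$ changes its value under $\varphi$ by $o(1)$. In particular, the joint law of measurements placed at these words changes by $o(1)$ in total variation.
\end{quote}
Here and below, $o(1)$ denotes a quantity that tends to $0$ as $\varphi\to\one$. It may depend on the two tuples, but it is \emph{uniform in the contractions and measurements}.

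Fix $m\ge2$ and a test $D$. The products of at most $k$ of the words $w_1,\dots,w_m$ form an $m$-ary tree of depth $k$. Place $D$ at $uw_0$ for every vertex $u$ of this tree; these words are pairwise incomparable. Define $\tau(u)$ from the leaves upward. If the test at $uw_0$ fires, put $\tau(u)=0$. Otherwise let $\tau(u)$ be $1$ plus the second smallest of $\tau(uw_1),\dots,\tau(uw_m)$, counted with multiplicity, and let $\tau(u)=\infty$ if $u$ is a leaf.

Let $\Lambda_k(D)$ be the effect of the event $\tau(\emptyset)\le k$. Thus $\Lambda_0(D)=\iota_0(D)$. The test $\Lambda_{k+1}(D)$ fires when $D$ fires at $w_0$, or when $\Lambda_k(D)$ fires at two or more of $w_1,\dots,w_m$.

\begin{lemma}\label{lem:rank}
For all $m\ge2$ and $\eps>0$ there are $\delta>0$ and a neighborhood $U$ of $\one$ with the following property. If $\varphi\in U$ and $D$ is a test with $\varphi(\iota_0D)\le\delta$, then $\varphi(\Lambda_k(D))\le\eps$ for every $k$.
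\end{lemma}

\begin{proof}
Fix an integer $N\ge1$. Place trees of tests of depth $k$ at $w_1,\dots,w_N$, and one of depth $k+1$ at $w_0$. For $u$ among $w_0,\dots,w_N$ and $w_0w_1,\dots,w_0w_m$, let $\sigma(u)=\tau(u)$ if $\tau(u)\le k$, and $\sigma(u)=\infty$ otherwise. Each $\sigma(u)$ is the outcome of one and the same measurement, placed at $u$.

Let $E$ be the event that $\sigma(w_0)$ is finite and is at most $\sigma(w_i)$ for $1\le i\le N$. If $\sigma(w_0)$ is finite, then one of $\sigma(w_0),\dots,\sigma(w_N)$ is finite and minimal. By the exchange principle,
\[
\varphi(\Lambda_k(D))=\Prob(\sigma(w_0)<\infty)+o(1)\le(N+1)\Prob(E)+o(1).
\]
On $E$, either the test at $w_0w_0$ fires, or there are $i<j$ such that $\sigma(w_0w_i)$ and $\sigma(w_0w_j)$ are strictly smaller than all of $\sigma(w_1),\dots,\sigma(w_N)$. Among $N+2$ values, at most one pair is strictly smaller than all the others. So by the exchange principle the latter event has probability at most $\binom{N+2}2^{-1}+o(1)$ for each pair $i<j$. Hence
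\[
\varphi(\Lambda_k(D))\le(N+1)\varphi(\iota_0D)+m^2/N+o(1),
\]
uniformly in $D$ and $k$. Choose $N$, and then $\delta$ and $U$.
\end{proof}

Let $a\in\fA$ be a self-adjoint contraction and $n\ge1$. Place the test $(1+a)/2$ at $w_1,\dots,w_n$. Record $+1$ for each test that fires and $-1$ for each that does not, and let $Y(a)$ be the average. If $(f_y)$ is the resulting measurement, then
\begin{equation}\label{eq:mean}
\sum_yyf_y=\frac1n\sum_{i=1}^n\iota_i(a).
\end{equation}
The point of the next lemma is that $U$ does not depend on the length of the list.

\begin{lemma}\label{lem:estimate}
For every $\eta>0$ there are $n$ and a neighborhood $U$ of $\one$ with the following property. For every finite list $(a_l)$ of self-adjoint contractions there is a measurement whose outcomes are lists $(W_l)$ of numbers in $[-1,1]$, such that
\[
\Ex|W_l-Y(a_l)|\le3\eta
\]
for all $l$ and all $\varphi\in U$, when this measurement is placed at $w_0$ and $Y(a_l)$ is placed at $w_2$.
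\end{lemma}

\begin{proof}
Repeating entries if necessary, index the list by $l\in\{0,1\}^j$. Take the tree of depth $j$ with $m=6$. Assign to $l$ the ternary subtree that uses $w_1,w_2,w_3$ at step $i$ if $l_i=0$, and uses $w_4,w_5,w_6$ if $l_i=1$. Distinct indices have disjoint sets of leaves. Place $Y(a_l)$ at $uw_0$ for each leaf $u$ assigned to $l$. Pass these values up the ternary subtree by taking medians of three, and let $W_l$ be the value at the root.

Fix $l$. Let $Y$ be the outcome of $Y(a_l)$ placed at $w_2$, and let $\varphi_y$ be the conditional state at $w_0$ given $Y=y$. Let $D_y$ be the effect of the event $|Y(a_l)-y|>\eta$. If the median of three numbers lies outside an interval, then at least two of them do. Hence
\[
\Prob\bigl(|W_l-y|>\eta\bigm|Y=y\bigr)\le\varphi_y(\Lambda_j(D_y)).
\]

Let $\delta$ and $U_1$ be given by Lemma~\ref{lem:rank} for $m=6$ and $\eps=\eta/2$. Let $Y'$ be the outcome of $Y(a_l)$ placed at $w_0w_0$. By the exchange principle, any two of the $2n$ signs that make up $Y$ and $Y'$ have the same correlation, up to $o(1)$. So $\Ex(Y-Y')^2\le4/n+o(1)$, and
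\[
\Ex\,\varphi_Y(\iota_0D_Y)=\Prob(|Y-Y'|>\eta)\le\frac4{n\eta^2}+o(1).
\]
Also $\Ex\,\varphi_Y(\Delta)=\varphi(\iota_0\Delta)=o(1)$ for each fixed $\Delta$ as in \eqref{eq:nbhd}. Choose $n$ large and then $U$ small. By Markov's inequality, with probability at least $1-\eta/2$ we have both $\varphi_Y\in U_1$ and $\varphi_Y(\iota_0D_Y)\le\delta$. Lemma~\ref{lem:rank} now gives $\Prob(|W_l-Y|>\eta)\le\eta$. Since $|W_l-Y|\le2$, the result follows.
\end{proof}

For $g\in G$ put
\[
\hat g=\iota_1\bigl(\iota_1(g)\,\iota_2(g^{-1})\bigr)\in\iota_1(\Gamma).
\]
The map $g\mapsto\hat g$ is injective. For a finite convex combination $\sum p_\omega\varphi_\omega$, we write $\Ex$ for the average with weights $p_\omega$.

\begin{proposition}\label{prop:definetti}
For every $\eps>0$ there is a neighborhood $U$ of $\one$ with the following property. Let $\varphi\in U$ and let $P\subseteq G$ be finite. Then there are a finite convex decomposition $\varphi\iota_1=\sum p_\omega\varphi_\omega$ into states, and positive definite functions $f_\omega\colon G\to[0,1]$ with $f_\omega(1)=1$, such that $\Ex J_0(f_\omega)\le\eps$ and
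\[
\Ex|\varphi_\omega(\hat g)-f_\omega(g)|\le\eps,\qquad\Ex\dfc_{f_\omega}(g)\le\eps\qquad(g\in P).
\]
\end{proposition}

\begin{proof}
Let $P'$ consist of the elements of $P$, their inverses, and their sections at letters. Apply Lemma~\ref{lem:estimate}, with a small $\eta$, to the elements $\re g$ and $\im g$ of $\fA$ for $g\in P'$. Place the resulting measurement $(e_\omega)$ at $w_0$. Write $W_\omega(a)$ for the entry of the outcome $\omega$ that corresponds to $a$, and put
\[
c_\omega(g)=W_\omega(\re g)+iW_\omega(\im g).
\]
Let $p_\omega=\varphi(\iota_0e_\omega)$, and let $\varphi_\omega$ be the conditional state at $w_1$.

Fix pairwise incomparable words $u_1,\dots,u_q$. Let $a$ be on the list, and let $b=\prod_{i\ge2}\iota_{u_i}(g_i)$ with $g_i\in G$. For suitable numbers $\zeta_\omega$ of modulus $1$,
\[
\Ex|\varphi_\omega(\iota_{u_1}(a)b)-W_\omega(a)\varphi_\omega(b)|=\sum_\omega\zeta_\omega\,\varphi\Bigl(\iota_0(e_\omega)\bigl(\iota_{w_1u_1}(a)-W_\omega(a)\bigr)\iota_1(b)\Bigr).
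\]
The element $\sum\zeta_\omega e_\omega$ is a contraction. So, at a cost $o(1)$, we may move $a$ from $w_1u_1$ to $w_2w_i$, keeping the other words fixed, and average over $1\le i\le n$. By \eqref{eq:mean}, the right side becomes
\[
\sum_{\omega,y}\zeta_\omega(y-W_\omega(a))\,\varphi\bigl(\iota_0(e_\omega)\iota_2(f_y)\iota_1(b)\bigr).
\]
The unitary $\iota_1(b)$ commutes with the positive element $\iota_0(e_\omega)\iota_2(f_y)$. Hence this sum has modulus at most $\Ex|Y(a)-W(a)|\le3\eta$. Removing one factor at a time, and using $|c_\omega|\le\sqrt2$, we obtain
\begin{equation}\label{eq:product}
\Ex\Bigl|\varphi_\omega\Bigl(\prod_{i=1}^q\iota_{u_i}(g_i)\Bigr)-\prod_{i=1}^qc_\omega(g_i)\Bigr|\le C_q\eta+o(1)\qquad(g_i\in P'),
\end{equation}
uniformly in $P$ and the $g_i$.

Put $f_\omega(g)=|\varphi_\omega(\iota_0g)|^2$. This is positive definite, and $\Ex J_0(f_\omega)=o(1)$. Write $\approx$ for equality up to an error of mean $O(\eta)+o(1)$. By \eqref{eq:product} with $q=1$, we have $c_\omega(g)\approx\varphi_\omega(\iota_0g)$ on $P'$. With $q=2$ we get, for $g\in P$,
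\[
\varphi_\omega(\hat g)\approx c_\omega(g)c_\omega(g^{-1})\approx f_\omega(g).
\]
Finally, $\iota_0(g)=\iota_0(\pi)\prod_{x\in A}\iota_{w_0x}(g|_x)$, where $\pi$ is one of the $d!$ elements of $V_d$ that permute first letters. Deleting the factor $\iota_0(\pi)$ changes the value of $\varphi_\omega$ by at most $(2-2\re\varphi_\omega(\iota_0\pi))^{1/2}$, which has mean $o(1)$. So \eqref{eq:product} with $q=d$ gives
\[
\varphi_\omega(\iota_0g)\approx\prod_x\varphi_\omega(\iota_0(g|_x)).
\]
Take squared moduli. To finish, choose $\eta$ and then $U$ small enough.
\end{proof}

The states $\varphi_\omega$ are close to $\one$ only on average, and less close than $\varphi$. The next lemma allows the decomposition to be iterated all the same.

\begin{lemma}\label{lem:stable}
Let $0<\eps<1$ and let $U_0$ be a neighborhood of $\one$. There are sets of states $\cK_0,\cK_1,\ldots\subseteq U_0$ with the following properties.
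\begin{enumerate}
\item The intersection of all the $\cK_k$ is a neighborhood of $\one$.
\item For every $\varphi\in\cK_{k+1}$ there is $\varphi'\in U_0$ with $\|\varphi'\iota_1\iota_1-\varphi\iota_1\|\le\eps$ such that, in every finite convex decomposition $\varphi'\iota_1=\sum p_\omega\varphi_\omega$, the states at distance more than $\eps$ from $\cK_k$ have total weight at most $\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\eps'>0$ with $\eps'+2\sqrt{\eps'}\le\eps/4$, and an integer $m\ge7/(\eps\eps')$. Let $U=\{\varphi\mid\varphi(\Delta)<\delta\}\subseteq U_0$ be as in \eqref{eq:nbhd}. We take $U$ so small that the terms $o(1)$ below are as small as required. This is possible because these terms depend on $m$ but not on $k$ or on the test.

Let $\chi\colon[0,\infty)\to[0,1]$ be continuous, with $\chi(0)=0$ and $\chi=1$ on $[\delta/2,\infty)$. Put $D=\chi(\Delta)$ and $\Lambda_k=\Lambda_k(D)$, and define
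\[
\cK_k=\{\varphi\in U\mid\varphi(\Lambda_k)\le\eps/4\}.
\]
Since $\varphi(\iota_0D)\to\chi(0)=0$ as $\varphi\to\one$, the first property follows from Lemma~\ref{lem:rank}.

Let $\varphi\in\cK_{k+1}$. Place the test $\Lambda_k$ at $w_1,\dots,w_{m+1}$. Let $e$ be the effect of the event that at most one of the first $m$ tests fires. Then $1-e\le\Lambda_{k+1}$, so $\varphi(e)\ge1-\eps/4$. Let $\varphi'$ be the conditional state at $w_{m+1}$ given $e$. We have $\varphi'\le\frac43\varphi\iota_{m+1}$, so $\varphi'\to\one$ as $\varphi\to\one$. In particular we may assume $\varphi'\in U_0$. Also $\|\varphi'-\varphi\iota_{m+1}\|\le\eps/2$, and the exchange principle gives $\|\varphi'\iota_1\iota_1-\varphi\iota_1\|\le\eps$.

The number $\varphi(e)\varphi'(\Lambda_k)$ is at most the probability that the last test fires and at most two fire in all. By the exchange principle this probability is at most $2/(m+1)+o(1)$. So $\varphi'(\Lambda_k)\le3/m$. Now apply the exchange principle to $\varphi'$, and use $\iota_0(D)\le\Lambda_k$. We get
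\[
\varphi'\iota_1(\Lambda_k+D)\le2\varphi'(\Lambda_k)+o(1)\le7/m\le\eps\eps'.
\]
Hence, in any decomposition of $\varphi'\iota_1$, all but weight $\eps$ of the states satisfy $\varphi_\omega(\Lambda_k+D)\le\eps'$.

Represent such a state by a unit vector $v$, and let $\Pi$ be the spectral projection of $\Delta$ for $[0,\delta/2]$. Since $1-\Pi\le D$, we have $\|v-\Pi v\|^2\le\eps'$. The state defined by $\Pi v/\|\Pi v\|$ lies in $U$ and is within $2\sqrt{\eps'}$ of $\varphi_\omega$. Its value on $\Lambda_k$ is at most $\eps'+2\sqrt{\eps'}\le\eps/4$, so it lies in $\cK_k$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The converse}\label{sec:converse}

We now combine the last two sections. Keep $\lambda\in[\lambda_0,1)$ and the constants of Section~\ref{sec:harmonic}. For a state $\varphi$ of $V_d(G)$ put
\[
I_k(\varphi)=\sum_g\mu_k(g)\bigl(1-\re\varphi(\hat g)\bigr).
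\]
This is affine in $\varphi$. Since $\hat g\in\iota_1(\Gamma)$, any two states satisfy
\begin{equation}\label{eq:lip}
|I_k(\varphi)-I_k(\tilde\varphi)|\le K\|\varphi\iota_1-\tilde\varphi\iota_1\|.
\end{equation}

\begin{proposition}\label{prop:uniform}
For every $r\in(0,r_0/2]$ there is a neighborhood of $\one$ on which $I_k\le r$ for all $k$.
\end{proposition}

\begin{proof}
Let $\eps>0$ be small. The constants implied by $O(\cdot)$ will depend only on $G$ and $\lambda$. Let $U_0$ be a neighborhood of $\one$ on which $I_0\le r$ and on which Proposition~\ref{prop:definetti} holds for this $\eps$. Take the sets $\cK_k$ from Lemma~\ref{lem:stable}. It suffices to prove by induction that $I_k\le r$ on $\cK_k$. This holds for $k=0$.

Assume it for $k$. Let $\varphi\in\cK_{k+1}$, and let $\varphi'$ be as in Lemma~\ref{lem:stable}. Choose a finite set $P$ whose complement has measure at most $\eps$ for both $\mu_k$ and $\mu_{k+1}$. Proposition~\ref{prop:definetti} gives a decomposition $\varphi'\iota_1=\sum p_\omega\varphi_\omega$ and functions $f_\omega$ with
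\begin{gather}
\Ex|I_j(\varphi_\omega)-J_j(f_\omega)|=O(\eps)\qquad(j=k,k+1),\label{eq:IJ}\\
\Ex\Bigl[J_0(f_\omega)+C_2\sum_g\mu_k(g)\dfc_{f_\omega}(g)\Bigr]=O(\eps).\label{eq:err}
\end{gather}
Outside a set of outcomes of weight $O(\sqrt\eps)$, the state $\varphi_\omega$ is within $\eps$ of $\cK_k$ and $|I_k(\varphi_\omega)-J_k(f_\omega)|\le\sqrt\eps$. For these outcomes, \eqref{eq:lip} and the inductive hypothesis give
\[
J_k(f_\omega)\le r+O(\sqrt\eps)\le r_0,
\]
so Proposition~\ref{prop:contraction} applies to $f_\omega$. For the other outcomes we use $J_{k+1}(f_\omega)\le K$. Together with \eqref{eq:err}, this gives $\Ex J_{k+1}(f_\omega)\le\beta r+O(\sqrt\eps)$. By \eqref{eq:lip} and \eqref{eq:IJ},
\[
I_{k+1}(\varphi)\le I_{k+1}(\varphi'\iota_1)+K\eps\le\beta r+O(\sqrt\eps).
\]
This is at most $r$ if $\eps$ is small enough, independently of $k$.
\end{proof}

\begin{theorem}\label{thm:converse}
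If $G$ is contracting and $V_d(G)$ has the Haagerup property, then $\theta_2(G)\le1$.
\end{theorem}

\begin{proof}
Choose $r\in(0,r_0/2]$ with $C_1\sqrt{2r}\le1/4$, and $\eps\in(0,1/8)$ with $2K\eps\le r$. Take a state $\varphi$ that vanishes at infinity and is close to $\one$. We require that $I_k(\varphi)\le r$ for all $k$, that $\|\varphi\iota_1\iota_1-\varphi\iota_1\|\le\eps$, and that Proposition~\ref{prop:definetti} applies to $\varphi$ with this $\eps$.

For each finite set $P$, that proposition gives a positive definite function $\Ex f_\omega$ which is within $2\eps$ of $\varphi(\hat g)$ at every $g\in P$. Let $P$ increase to $G$ and pass to a pointwise limit. We obtain a positive definite function $f\colon G\to[0,1]$ with $f(1)=1$ and
\[
|f(g)-\varphi(\hat g)|\le2\eps\qquad\text{for all }g\in G.
\]
Hence $J_k(f)\le2r$ for all $k$. Since $g\mapsto\hat g$ is injective, we also have $f\le1/4$ outside a finite set $P\supseteq S$.

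Write $f(g)=\langle gv,v\rangle$, and let $F$ be the harmonic extension of $v$ to $\Sigma_k$. By Lemma~\ref{lem:sup}, for $u\in A^k$ and $g\in G$,
\[
|\langle F(u\cdot g),v\rangle-f(g)|=|\langle F(u)-v,gv\rangle|\le1/4.
\]
So the function
\[
h(z)=\min\bigl\{1,\max\{0,4\langle F(z),v\rangle-2\}\bigr\}
\]
on $A^k\times G$ equals $1$ on $A^k\times\{1\}$ and vanishes off $A^k\times P$. For $z=u\cdot g$, the difference $|h(s\cdot z)-h(z)|$ is at most $4\|F(s\cdot u)-F(u)\|$, and it vanishes unless $g\in SP$. Therefore
\[
\Capa_k(P)\le32\,|SP|\,\lambda^{-k}J_k(f)\le64\,r\,|SP|\,\lambda^{-k}.
\]
By Lemma~\ref{lem:cap}, $\theta_2(G)^2\le1/\lambda$. This holds for every $\lambda\in[\lambda_0,1)$, so $\theta_2(G)\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first statement implies the second by Theorem~\ref{thm:converse} and the inclusion $G\le V_d(G)$. The second implies the third by Proposition~\ref{prop:sufficient}, and the third implies the first by Theorem~\ref{thm:general}. If $\theta_2(G)<1$, then the second statement holds by Lemma~\ref{lem:GHaagerup}.
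\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
{\footnotesize
\addcontentsline{toc}{section}{\refname}
}

\end{document}
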